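\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\bC}{\mathbf C}
\newcommand{\bS}{\mathbf S}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\title{Sharp Lipschitz Stability for the Acoustic Inverse Boundary Value Problem with a Variable Wave Speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

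\begin{abstract}
We study the recovery of a bounded potential in the acoustic wave equation from the Neumann-to-Dirichlet map, for a known variable wave speed. We prove Lipschitz stability in $H^{-s}$ for every $s>3/2$, both for the nonlinear problem and for its linearization at any bounded potential, and we show that it fails for $s\le 3/2$. The estimates hold on every non-trapping surface with strictly convex boundary and, in each dimension $n\ge2$, for an open dense set of non-trapping speeds. Conjugate points are allowed. We also prove that the linearized problem is injective for every non-trapping speed.
\end{abstract}

\section{Introduction}

This paper deals with stability in the inverse boundary value problem (IBVP) for the potential in the acoustic wave equation. Oksanen, Yang and Yang \cite{OYY} obtained a H\"older estimate for the linearized problem when the wave speed is constant. We replace it by a Lipschitz estimate in the optimal range of Sobolev spaces, allow variable speeds and rough backgrounds, and treat the nonlinear problem at the same time.

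\medskip
\textbf{Formulation.}
Let $(M,g)$ be a smooth compact connected Riemannian manifold with nonempty boundary, of dimension $n\ge2$, and let $dm$ be a smooth positive density. The weighted Laplacian $L$ is defined by
\[
\int_M (Lu)v\,dm=\int_M\langle\nabla u,\nabla v\rangle\,dm-\int_{\p M}(\p_\nu u)v\,dS,
\]
where $\nu$ is the outer unit normal and $dS$ the induced density. The acoustic case is $M=\overline\Omega\subset\R^n$, $g=c^{-2}dx^2$, $dm=c^{-2}dx$, for which $L=-c^2\Delta$. For real $q\in L^\infty(M)$ put $\Box_q=\p_t^2+L+q$. Fix $T>0$, let $\Sigma=(0,2T)\times\p M$, and consider
\begin{equation}\label{eq:bvp}
\Box_qu=0\ \text{ in }(0,2T)\times M,\qquad \p_\nu u=f\ \text{ on }\Sigma,\qquad u(0)=\p_tu(0)=0 .
\end{equation}
The Neumann-to-Dirichlet (ND) map is $\Lambda_qf=u|_\Sigma$, and the IBVP asks for $q$ given $\Lambda_q$. We measure differences of ND maps in the norm
\[
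\|\mathcal A\|_*=\|\p_t\mathcal A\|_{L^2(\Sigma)\to L^2(\Sigma)} .
\]
We regard $M$ as a domain in a closed connected manifold $N$, to which $g$ and $dm$ extend smoothly. Potentials are extended by zero and $H^{\sigma}$ means $H^\sigma(N)$. In the acoustic case $N$ can be a large torus, so that the norms of potentials are equivalent to their $H^\sigma(\R^n)$ norms.

Geodesics have unit speed. For a geodesic $\gamma$ of $N$ with $\gamma(0)\in M$, let $I(\gamma)$ be the component of $\{t:\gamma(t)\in M\}$ containing $0$. Our first hypothesis is non-trapping.
\begin{itemize}
\item[(A)] Every interval $I(\gamma)$ has length less than $2T$.
\end{itemize}
A \emph{pair} consists of geodesics $\gamma_1,\gamma_2$ with $\gamma_1(0)=\gamma_2(0)\in M$ and $\dot\gamma_1(0)\ne\dot\gamma_2(0)$. A \emph{collision time} is an $s\in I(\gamma_1)\cap I(\gamma_2)$ with $\gamma_1(s)=\gamma_2(s)$, and its \emph{impact} is
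\[
\iota(s)=\big(\gamma_1(s),\,\dot\gamma_1(s)-\dot\gamma_2(s)\big)\in TM\setminus0 .
\]
Let $\Gamma$ be a closed subset of $TM\setminus0$ that is invariant under multiplication by nonzero real numbers. We call $\Gamma$ \emph{hidden} if every pair with $\iota(0)\in\Gamma$ has a collision time $s\neq0$ with $\iota(s)\in\Gamma$. Our second hypothesis is the following.
\begin{itemize}
\item[(B)] The only hidden set is the empty set.
\end{itemize}

\textbf{Literature.}
Uniqueness of $q$ goes back to Rakesh and Symes \cite{RSy} for $c=1$. In general geometries it follows from Belishev's boundary control (BC) method \cite{Bel} and Tataru's unique continuation theorem \cite{T95}. The stability known to come from that method is of logarithmic type, see \cite{FO1}.

H\"older stability was proved by Sun \cite{Sun} for $c=1$, and Bao and Yun \cite{BY} reached the exponent $1-\epsilon$ for smooth enough potentials. H\"older estimates are also known for simple metrics \cite{BD,Mon}, and for metrics with hyperbolic trapping and no conjugate points \cite{AG}. The results for variable metrics rest on the geodesic X-ray transform, which is unstable on surfaces with conjugate points \cite{MSU,KRS}.

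Lipschitz estimates are known for individual Fourier modes of the speed \cite{LO}, and for data generated by progressing waves. The latter are due to Rakesh and Salo \cite{RSa} in Euclidean space and to Filippas and Oksanen \cite{FO2} on Lorentzian manifolds. The theorem of \cite{FO2} bounds the $L^2$ norm of the difference of compactly supported potentials that are bounded in $C^k$ and may depend on time. It requires a foliation by light cones without caustics.

The linearized BC method of \cite{OYY} assumes $c=1$ for its stability results. At the zero potential it bounds each Fourier coefficient of the perturbation. At a smooth nonzero potential it gives a H\"older estimate in $H^{-s}$ with exponent $2s/(11(n+2s))$. See \cite{YY} for a version with damping.

Several of our tools have predecessors. Recovering singularities from waves scattered at a nonzero angle is the basis of seismic imaging \cite{Bey}. There the absence of a second collision appears as the traveltime injectivity condition \cite{KSV}, and generic media without it were studied by Stolk \cite{Sto}. Geodesics meeting only once are used for the linearized Calder\'on problem in \cite{DKLLS}, and layer stripping along a convex function is used in \cite{UV}. As in \cite{LO,OYY}, we combine the BC method with exact controllability.

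\medskip
\textbf{Linearization.}
One linear operator describes both the linearized and the nonlinear problem. Given real $q_1,q_2,p\in L^\infty(M)$, let $u$ solve \eqref{eq:bvp} with $q=q_1$, let $y$ solve
\begin{equation}\label{eq:lin}
\Box_{q_2}y=-pu,\qquad \p_\nu y=0,\qquad y(0)=\p_ty(0)=0,
\end{equation}
and set $\cD_{q_1,q_2}(p)f=y|_\Sigma$. Subtracting two copies of \eqref{eq:bvp} gives the first identity below. The second defines the linearized ND map at a background $q_0$:
\begin{equation}\label{eq:two}
\Lambda_{q_1}-\Lambda_{q_2}=\cD_{q_1,q_2}(q_1-q_2),\qquad \dot\Lambda_{\dot q}=\cD_{q_0,q_0}(\dot q).
\end{equation}

\textbf{Main Results.}
Assume (A) and (B). For every $Q>0$ and $s>3/2$ we prove in Theorem~\ref{thm:main} that
\begin{equation}\label{eq:main}
\|q_1-q_2\|_{H^{-s}}\le C\|\Lambda_{q_1}-\Lambda_{q_2}\|_*,\qquad
\|\dot q\|_{H^{-s}}\le C\|\dot\Lambda_{\dot q}\|_*
\end{equation}
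whenever $q_0,q_1,q_2$ are bounded by $Q$ in $L^\infty(M)$. No smoothness, smallness or support condition is imposed on the potentials, and no a priori bound on $\dot q$. Remark~\ref{rem:compare} shows that \eqref{eq:main} strengthens the H\"older estimate of \cite{OYY} in the norm used there. By Theorem~\ref{thm:sharp}, both estimates fail in the Euclidean ball for $s\le3/2$, and the time in (A) cannot be shortened there.

Hypothesis (B) is often automatic. By Theorem~\ref{thm:geom} it holds for constant speeds on any domain, for simple metrics, for metrics with a strictly convex function, and \emph{on every non-trapping surface with strictly convex boundary}. By Theorem~\ref{thm:generic} it holds for an open dense set of non-trapping speeds on any domain. To our knowledge, even H\"older stability was not known in the last two settings. Under (A) alone, Theorem~\ref{thm:inj} shows that the linearized problem is injective.

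We have not decided whether (A) alone implies \eqref{eq:main} when $n\ge3$, or when $n=2$ and the boundary is not strictly convex. The constant in \eqref{eq:main} comes from a compactness argument and is not explicit.

\medskip
\textbf{Paper Structure.}
Section~\ref{sec:prelim} fixes notation and recalls standard tools. Section~\ref{sec:id} contains an integral identity, a controllability result and the injectivity theorem. The stability estimates are proved in Section~\ref{sec:stab}. Section~\ref{sec:ex} verifies (B) in the cases above and proves optimality. Three auxiliary lemmas are in the appendix.

\section{Preliminaries}\label{sec:prelim}

Write $\cO=N\setminus M$. Norms and inner products without subscripts are those of $L^2(N,dm)$, and $\|\cdot\|_\HS$ is the Hilbert--Schmidt norm. We identify vectors and covectors using $g$. For $0<h\le1$ put
\[
\|p\|_{H^\sigma}=\|(1+L)^{\sigma/2}p\|,\qquad \|p\|_h=\|(1+h^2L)^{-1}p\| .
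\]
By the spectral theorem,
\begin{equation}\label{eq:norms}
\|p\|_{H^{-2}}\le\|p\|_h\le h^{-\sigma}\|p\|_{H^{-\sigma}},\qquad 0\le\sigma\le2 .
\end{equation}
Fix $\psi\in C_c^\infty(0,\infty)$ equal to $1$ on $[1/2,2]$, and let
\[
\|p\|_\cB=\|p\|_{H^{-2}}+\sup_{0<h\le1}h^{3/2}\|\psi(h\sqrt L)p\| .
\]
This is a norm on the Besov space $B^{-3/2}_{2,\infty}(N)$. A dyadic decomposition gives $\|p\|_{H^{-s}}\le C_s\|p\|_\cB$ for $s>3/2$. In particular, sets bounded in $\cB$ are precompact in $H^{-2}$.

On $N$ we use the propagators
\[
U(t)=e^{-it\sqrt L},\qquad \bC_q(t)=\cos(t\sqrt{L+q}),\qquad \bS_q(t)=\int_0^t\bC_q(s)\,ds .
\]
The solution of $\Box_qu=F$ on $\R\times N$ that vanishes in the past is denoted by $u_q^F$. We need Tataru's theorem \cite{T95} in its global form; see also \cite{LL}.

\begin{prop}[Tataru]\label{prop:uc}
Let $q\in L^\infty(N)$, let $O\subset N$ be open, and let $w\in L^2(N)$. If $\bC_q(t)w=0$ in $O$ for $|t|<r$, then $w=0$ in $\{x:d(x,O)<r\}$. The same conclusion holds if $w$ is orthogonal to $u_q^G(T)$ for all $G\in C_c^\infty((T-r,T)\times O)$.
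\end{prop}

The first statement reduces to the usual one for finite energy solutions by mollification in $t$. The second follows from it because the orthogonality means that $\bS_q(t)w=0$ in $O$ for $0<t<r$.

We use the semiclassical calculus of \cite{Zw}. The class of compactly microlocalized pseudodifferential operators is denoted by $\Psi^c$, and $O(h^\infty)$ remainders are smoothing. Suppose that $A\in\Psi^c$ has wavefront set away from the zero section. By Egorov's theorem $U(t)AU(-t)\in\Psi^c$, and its wavefront set and elliptic set are those of $A$ moved by the unit speed geodesic flow.

We also use a standard fact on oscillatory integrals. Let $\Phi(Y,X)$ be real and smooth on $\R^d\times\R^d$, let $b$ be a symbol supported close to a point where $\det\p_Y\p_X\Phi\neq0$, and put
\[
\mathcal Tf(Y)=(2\pi h)^{-d/2}\int e^{i\Phi(Y,X)/h}b(Y,X;h)f(X)\,dX .
\]
Then $\mathcal T^*\mathcal T\in\Psi^c$. Its wavefront set consists of points $(X,-\p_X\Phi(Y,X))$ with $(Y,X)\in\supp b$, and at such a point
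\begin{equation}\label{eq:osc}
\text{the principal symbol of }\mathcal T^*\mathcal T\text{ is }\ |b|^2/|\det\p_Y\p_X\Phi| .
\end{equation}
To see this, write $\Phi(Y,X')-\Phi(Y,X)=(X-X')\cdot\Xi$ in the kernel of $\mathcal T^*\mathcal T$ and change variables from $Y$ to $\Xi$. The statement is uniform in parameters.

Finally, let $\cV:L^2(N)\to H^2(N)$ be linear. We denote by $[\cV]$ the least constant such that the function $f=|\cV w|+|h\nabla\cV w|+|h^2L\cV w|$ satisfies $\|f\|+h^{n/2}\|f\|_{L^\infty}\le[\cV]\|w\|$ for all $w$.

\begin{lemma}\label{lem:hs}
For $p\in L^\infty(N)$ we have $\|\cV_2^*\,p\,\cV_1\|_\HS\le Ch^{-n/2}[\cV_1][\cV_2]\,\|p\|_h$.
\end{lemma}

\begin{proof}
If $\cV:L^2\to L^\infty$ is bounded and $(e_k)$ is an orthonormal basis, then $\sum_k|\cV e_k(x)|^2\le\|\cV\|_{L^2\to L^\infty}^2$ almost everywhere. Hence
\begin{equation}\label{eq:hs}
\|f\cV\|_\HS\le\|f\|\,\|\cV\|_{L^2\to L^\infty},\qquad f\in L^2(N).
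\end{equation}
Put $f=(1+h^2L)^{-1}p$, $u=\cV_1w_1$ and $v=\overline{\cV_2w_2}$. Then
\[
\int puv\,dm=\int f\big(uv+(h^2Lu)v+u(h^2Lv)-2\langle h\nabla u,h\nabla v\rangle\big)\,dm .
\]
In each term apply \eqref{eq:hs} to the factor coming from $\cV_1$, componentwise for the gradient, and the $L^2$ bound to the factor coming from $\cV_2$.
\end{proof}

\section{Integral Identity and Controllability}\label{sec:id}

Throughout this section and the next, $q_1,q_2$ are real and bounded by $Q$, and $\cD=\cD_{q_1,q_2}(p)$.

\begin{prop}\label{prop:id}
Let $u,v\in C^\infty([0,2T];H^2(M))$ solve $\Box_{q_1}u=\Box_{q_2}v=0$ in $M$, with $u=0$ near $t=0$ and $v=0$ near $t=2T$. Then
\begin{equation}\label{eq:id}
\int_0^{2T}\!\!\int_Mp\,(\p_tu)\,v\,dm\,dt=-\int_\Sigma(\p_t\cD\,\p_\nu u)\,\p_\nu v\,dS\,dt .
\end{equation}
\end{prop}

\begin{proof}
Let $y$ solve \eqref{eq:lin}. Multiply $\Box_{q_2}\p_ty=-p\,\p_tu$ by $v$ and integrate by parts. The only boundary term is $\int_\Sigma\p_ty\,\p_\nu v$.
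\end{proof}

Next we check that $\|\cD\|_*$ is finite. Let $\beta=\sqrt{2Q+1}$. For $\operatorname{Im}\lambda=\beta$, let $u=\cP_q(\lambda)f$ solve $(L+q-\lambda^2)u=0$ in $M$ with $\p_\nu u=f$. Green's formula, Plancherel's theorem with the weight $e^{-\beta t}$, and causality give
\begin{equation}\label{eq:laplace}
\|\cD\|_*\le e^{2T\beta}\sup\Big|\lambda\int_Mp\,(\cP_{q_1}(\lambda)f)(\cP_{q_2}(\lambda)f')\,dm\Big| ,
\end{equation}
where the supremum is over $\operatorname{Im}\lambda=\beta$ and unit vectors $f,f'\in L^2(\p M)$. Put $\mathsf e(u)=\int_M(|\nabla u|^2+|\lambda u|^2)\,dm$. Multiplying the equation by $i\bar\lambda\bar u$ and taking real parts, we get
\begin{equation}\label{eq:energy}
\mathsf e(u)\le C|\lambda|\,\|f\|_{L^2(\p M)}\|u\|_{L^2(\p M)} .
\end{equation}
The trace inequality gives $|\lambda|\|u\|_{L^2(\p M)}^2\le C\mathsf e(u)$. Therefore
\begin{equation}\label{eq:poisson}
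\|\cP_q(\lambda)\|_{L^2(\p M)\to L^2(M)}\le C|\lambda|^{-1/2},\qquad\text{and so}\qquad\|\cD\|_*\le C\|p\|_{L^\infty}.
\end{equation}

We now turn to exact controllability. The argument is the classical one under a geometric control condition \cite{BLR}. Time $T$ suffices because only one component of the state is prescribed.

\begin{prop}\label{prop:control}
Assume {\rm(A)}. There are $T'<T$ and a compact set $K\subset\cO$ with the following property. For each real $q\in L^\infty(N)$ there is a bounded linear map $w\mapsto F_w$ from $L^2(N)$ to $L^2((T-T',T)\times K)$ such that $\p_tu_q^{F_w}(T)=w$.
\end{prop}

\begin{proof}
By (A), each geodesic of $N$ lies in $\cO$ at some time $|t|<T$. By compactness there are $T'<T$ and a real $\kappa\in C_c^\infty(\cO)$ such that each geodesic meets $\{\kappa\ne0\}$ at some time $|t|<T'$. Let $K=\supp\kappa$ and
\[
\mathcal G_q=\int_{-T'}^{T'}\bC_q(t)\kappa^2\bC_q(t)\,dt .
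\]
For $q=0$ we have
\[
2\mathcal G_0=\int_{-T'}^{T'}U(-t)\kappa^2U(t)\,dt+\int_{-T'}^{T'}\big(U(t)\kappa^2U(-t)\big)U(2t)\,dt .
\]
By Egorov's theorem, the first integral is a classical pseudodifferential operator of order zero with positive principal symbol. The second is compact, since an integration by parts in $t$ gains one derivative. By Duhamel's formula $\bC_q(t)-\bC_0(t)$ maps $L^2$ to $H^1$. Hence $\mathcal G_q$ is a self-adjoint Fredholm operator.

If $\mathcal G_qw=0$, then $\kappa\bC_q(t)w=0$ for $|t|<T'$, and $w=0$ by Proposition~\ref{prop:uc}. Thus $\mathcal G_q$ is invertible. Take $F_w(t)=2\kappa^2\bC_q(T-t)\mathcal G_q^{-1}w$ for $T-T'<t<T$.
\end{proof}

The next theorem allows $p\in L^2$, which will be needed for the stability proof. The idea is to construct an operator that is both local and small in Hilbert--Schmidt norm, and so has to vanish.

\begin{thm}\label{thm:inj}
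Assume {\rm(A)}, and let $p\in L^2(N)$ be real and supported in $M$. If
\begin{equation}\label{eq:orth}
\int_0^{2T}\!\!\int_Mp\,u_{q_1}^F(t)\,u_{q_2}^G(2T-t)\,dm\,dt=0\qquad\text{for all }F,G\in C_c^\infty((0,2T)\times\cO),
\end{equation}
then $p=0$. In particular, $p\mapsto\cD_{q_1,q_2}(p)$ is injective on $L^\infty(M)$.
\end{thm}

\begin{proof}
The last claim follows from the first by applying \eqref{eq:id} to $u=\int_0^tu_{q_1}^F$ and $v=u_{q_2}^G(2T-\cdot)$. All functions below are real, and we write $u_j^F=u_{q_j}^F$.

\emph{Step 1: an identity of Blagoveshchenskii type.}
Call a source admissible if it is smooth in $t$ with values in $L^2$ and has compact support in $(0,2T)\times\cO$. By Lemma~\ref{lem:point} with $h=1$, the supremum of $|u_j^F|$ over $(0,2T)\times M$ is controlled by the $L^2$ norms of finitely many time derivatives of $F$. Thus \eqref{eq:orth} extends to admissible sources. Define $y^F$ and $\tilde y^G$, vanishing in the past, by
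\[
\Box_{q_2}y^F=pu_1^F,\qquad\Box_{q_1}\tilde y^G=pu_2^G .
\]
By reciprocity, the integral in \eqref{eq:orth} equals both $\int_0^{2T}(y^F(t),G(2T-t))\,dt$ and $\int_0^{2T}(\tilde y^G(t),F(2T-t))\,dt$. So $y^F$ and $\tilde y^G$ vanish in $(0,2T)\times\cO$. The function
\[
I(t,s)=(y^F(t),u_2^G(s))+(u_1^F(t),\tilde y^G(s))
\]
vanishes for $t$ near $0$, and on $(0,2T)^2$ it satisfies
\[
(\p_t^2-\p_s^2)I=(F(t),\tilde y^G(s))-(y^F(t),G(s))=0 .
\]
Hence $I(T,T)=0$, that is,
\begin{equation}\label{eq:blago}
(y^F(T),u_2^G(T))=-(u_1^F(T),\tilde y^G(T)).
\end{equation}

\emph{Step 2: a family of operators.}
Let $\chi\in C_c^\infty(-1,1)$ be even with integral $1$, and let $\chi_h(t)=h^{-1}\chi(t/h)$. Let $F_{j,w}$ be the control of Proposition~\ref{prop:control} for $q_j$. For small $h$, the source $F_{j,w}^h=\p_t(\chi_h*F_{j,w})$ is admissible. Let $\cU_j(t)w$ be the wave $u_j^F(t)$ with $F=F_{j,w}^h$. The energy estimate gives $\|(h\p_t)^k\cU_j(t)w\|\le C_k\|w\|$, so by Lemma~\ref{lem:point}
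\begin{equation}\label{eq:Ubound}
\|\cU_j(t)\|_{L^2\to L^2}\le C,\qquad\|\cU_j(t)\|_{L^2\to L^\infty(M)}\le Ch^{-n/2}.
\end{equation}
If $\Box_qu=0$ near $M$, then $u(T+s)+u(T-s)=2\bC_q(s)u(T)$ on $M$ for small $s$, by finite speed of propagation. Put $P_j=\cU_j(T)$ and $\Pi_j=\int\chi_h(s)\bC_{q_j}(s)\,ds$. It follows that, for small $h$,
\begin{equation}\label{eq:Pi}
P_jw=\Pi_jw\quad\text{and}\quad\Pi_2u_2^G(T)=u_2^{\chi_h*G}(T)\qquad\text{on }M .
\end{equation}
The operator $\Pi_j$ enlarges supports by at most $h$ and tends strongly to the identity.

Define $D_1w=y^{F_{1,w}^h}(T)$ and $D_2w=\tilde y^{F_{2,w}^h}(T)$. These functions are supported in $M$. By \eqref{eq:blago},
\[
B_h:=P_2^*D_1=-D_2^*P_1 .
\]
We have $D_1=\int_0^T\bS_{q_2}(T-t)\,p\,\cU_1(t)\,dt$. Split $\bS_{q_2}$ at the eigenvalue $R^2$ of $L+q_2$. The high part has norm at most $1/R$, so by \eqref{eq:hs} and \eqref{eq:Ubound} it contributes at most $CR^{-1}h^{-n/2}$ to $\|D_1\|_\HS$. The low part involves finitely many eigenfunctions $\phi_k$. These are bounded, so $\|\cU_1(t)^*(p\phi_k)\|\le C_k$, and the low part contributes at most $C_R$. Since $R$ is arbitrary,
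\begin{equation}\label{eq:small}
\|B_h\|_\HS=o(h^{-n/2})\qquad\text{as }h\to0 .
\end{equation}

\emph{Step 3: locality.}
Let $z\in\cO$ and $0<r<T$, and suppose that $w=0$ in the ball $B(z,r+h)$. Then $P_1w=0$ in $M\cap B(z,r)$. Let $\epsilon$ be small and $G\in C_c^\infty((T-r+\epsilon,T)\times B(z,\epsilon))$. By finite speed of propagation $\tilde y^G(T)$ is supported in $M\cap B(z,r)$, so \eqref{eq:blago} gives $(D_1w,u_2^G(T))=0$. Applying Proposition~\ref{prop:uc} and letting $\epsilon\to0$, we find that $D_1w=0$ in $B(z,r)$. Hence $(B_hw,w')=(D_1w,P_2w')=0$ for all $w'$ supported in $B(z,r-h)$.

The same argument for $D_2$ gives the same conclusion with $w$ and $w'$ interchanged. Therefore the integral kernel of $B_h$ is supported in the set of $(x,x')$ such that
\[
|d_T(x,z)-d_T(x',z)|\le2h\quad\text{for all }z\in\cO,\qquad\text{where }d_T=\min(d,T).
\]
By Lemma~\ref{lem:dist} this set lies in $\{d(x,x')\le Ch\}$, which has measure $O(h^n)$. The Cauchy--Schwarz inequality and \eqref{eq:small} now give
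\begin{equation}\label{eq:limit}
(B_hw,w')\to0\qquad\text{for all }w,w'\in L^\infty(N).
\end{equation}

\emph{Step 4: conclusion.}
Let $G\in C_c^\infty((0,2T)\times\cO)$. The function $w'=u_2^G(T)$ is bounded by Lemma~\ref{lem:point}. By \eqref{eq:Pi} and \eqref{eq:blago},
\[
(B_hw,w')=(D_1w,u_2^{\chi_h*G}(T))=-(\Pi_1w,\tilde y^{\chi_h*G}(T))\longrightarrow-(w,\tilde y^G(T)).
\]
So \eqref{eq:limit} gives $\tilde y^G(T)=0$. Replacing $G$ by $\p_t^2G$ gives $\p_t^2\tilde y^G(T)=0$, and the equation for $\tilde y^G$ then yields $pu_2^G(T)=0$. The indicator function of $\{p\ne0\}$ is thus orthogonal to all $u_2^G(T)$. Every point is at distance less than $T$ from $\cO$, so $p=0$ by Proposition~\ref{prop:uc}.
\end{proof}

\section{Stability}\label{sec:stab}

In this section $p\in L^\infty(M)$ is real, and all constants are independent of $q_1,q_2,p$ and $h$. We write
\[
\delta=\|\cD_{q_1,q_2}(p)\|_*,\qquad\cE(h)=h^{-3/2}\delta+h^{1/2}\|p\|_h .
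\]

\subsection{High frequencies}

For real $\vartheta\in C_c^\infty(\R)$ and $A_1,A_2\in\Psi^c$, define
\[
Z(\vartheta,A_1,A_2)=\int\vartheta(t)\,A_2^*\,U(-t)\,p\,U(t)\,A_1\,dt .
\]
The following lemma describes the contribution of a single collision.

\begin{lemma}\label{lem:local}
Let $\zeta_1\ne\zeta_2$ be unit covectors at $x_0\in N$, and let $W$ be a neighborhood of $(x_0,\zeta_2-\zeta_1)$. Suppose that $\vartheta$ is supported close enough to $0$, and that $A_j$ is microlocalized close enough to $(x_0,\zeta_j)$. Then there is $E\in\Psi^c$, with wavefront set in $W$ and nonnegative principal symbol, such that
\[
h^{n-1}\|Z(\vartheta,A_1,A_2)\|_\HS^2=(Ep,p)+O(h^\infty)\|p\|_h^2 .
\]
If $\vartheta(0)\neq0$ and each $A_j$ is elliptic at $(x_0,\zeta_j)$, then $E$ is elliptic at $(x_0,\zeta_2-\zeta_1)$.
\end{lemma}

\begin{proof}
Work in a chart near $x_0$ and absorb the density into the amplitudes. The short time parametrix \cite[Chapter 10]{Zw} gives, modulo $O(h^\infty)$,
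\[
U(t)A_jw(x)=(2\pi h)^{-n/2}\int e^{i\phi(t,x,\eta)/h}a_j(t,x,\eta;h)\,\hat w(\eta)\,d\eta .
\]
Here $\hat w$ is the unitary semiclassical Fourier transform in the chart, and $a_j$ is supported near $(0,x_0,\zeta_j)$. The phase is homogeneous of degree one in $\eta$ and solves $\p_t\phi+|d_x\phi|_g=0$, $\phi(0,x,\eta)=x\cdot\eta$. Up to $O(h^\infty)\|p\|_h$, the norm $\|Z\|_\HS$ is therefore the $L^2$ norm in $(\zeta,\eta)$ of
\[
(2\pi h)^{-n}\iint e^{i(\phi(t,x,\eta)-\phi(t,x,\zeta))/h}\,a_1(t,x,\eta)\,\overline{a_2(t,x,\zeta)}\,\vartheta(t)p(x)\,dx\,dt .
\]
Write $\zeta=\rho\omega$ in Euclidean polar coordinates. The square of this $L^2$ norm equals
\[
(2\pi h)^{1-n}\int\|\mathcal T_\omega(\vartheta\otimes p)\|_{L^2(\R^{n+1})}^2\,d\omega ,
\]
where $\mathcal T_\omega$ is the oscillatory integral operator with $X=(t,x)$, $Y=(\eta,\rho)$, amplitude $\rho^{(n-1)/2}a_1\overline{a_2}$, and phase $\Phi=\phi(t,x,\eta)-\rho\,\phi(t,x,\omega)$. At $t=0$,
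\[
-\p_X\Phi=\big(|\eta|_g-\rho|\omega|_g,\ \rho\omega-\eta\big).
\]
Consider the differential of this map in $Y$ at $x=x_0$, $\eta=\zeta_1$, $\rho\omega=\zeta_2$. A vector in its kernel is a multiple of $(\omega,1)$, and it can be nonzero only if $\langle\zeta_1,\omega\rangle_g=|\omega|_g$. This would mean $\zeta_1=\zeta_2$, so the phase is nondegenerate.

By \eqref{eq:osc}, $(2\pi)^{1-n}\int\mathcal T_\omega^*\mathcal T_\omega\,d\omega$ belongs to $\Psi^c$. Its symbol $k(t,x,\tau,\xi;h)$ is concentrated near $(0,x_0,0,\zeta_2-\zeta_1)$ and has nonnegative principal part. If the $A_j$ are elliptic at $(x_0,\zeta_j)$, the principal part is positive at that point. On functions $\vartheta\otimes p$ the quadratic form of this operator is $(Ep,p)$, where $E$ has the symbol
\[
\int\vartheta(t)\,\big(k(t,x,hD_t,\xi;h)\vartheta\big)(t)\,dt=\int\vartheta(t)^2\,k(t,x,0,\xi;h)\,dt+O(h).
\]
This operator has the stated properties.
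\end{proof}

\begin{prop}\label{prop:high}
Assume {\rm(A)} and {\rm(B)}. Then $\|\psi(h\sqrt L)p\|\le C\cE(h)$ for $0<h\le1$.
\end{prop}

\begin{proof}
Call $(x,\xi)\in T^*N\setminus0$ \emph{good} if some $\Psi\in\Psi^c$, elliptic at $(x,\xi)$, satisfies $\|\Psi p\|\le C\cE(h)$ for all small $h$ and all $q_1,q_2,p$. The good set is open and contains all covectors over $\cO$. It is invariant under positive dilations because $\cE(\alpha h)\le C_\alpha\cE(h)$, and under $\xi\mapsto-\xi$ because $p$ is real.

We will show that the complement of the good set is hidden. By (B) every point is then good, and a microlocal partition of unity proves the estimate for small $h$. For $h$ bounded below it is trivial. So let $\gamma_1,\gamma_2$ be a pair whose impacts at all nonzero collision times are good. We must prove that $\iota(0)$ is good.

\emph{Step 1: two families of waves.}
Write $I(\gamma_j)=[t_j^-,t_j^+]$. By (A), $(t_2^+-t_1^-)+(t_1^+-t_2^-)<4T$. Interchanging the geodesics only changes the signs of the impacts, so we may assume $t_2^+-t_1^-<2T$.

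Whenever $\gamma_1(t)=\gamma_2(t)$ the velocities differ, so such times are discrete. Moreover $\gamma_j$ lies in $\cO$ at times arbitrarily close to each end of $I(\gamma_j)$. Hence there are real $\theta_j\in C_c^\infty(\R)$, equal to $1$ near $I(\gamma_j)$, such that:
\begin{itemize}
\item $\gamma_j(\supp\theta_j')\subset\cO$;
\item every $t\in\supp\theta_1\cap\supp\theta_2$ with $\gamma_1(t)=\gamma_2(t)$ is a collision time;
\item for some interval $J=(t_0,t_0+2T)$, we have $\supp\theta_1\subset(t_0,\infty)$ and $\supp\theta_2\subset(-\infty,t_0+2T)$.
\end{itemize}
Let $A_j=\psi(h\sqrt L)\tilde A_j$, where $\tilde A_j\in\Psi^c$ is elliptic at $(\gamma_j(0),\dot\gamma_j(0))$ and microlocalized very close to this point. By Weyl's law $A_j$ has rank $O(h^{-n})$. For $\|w_j\|\le1$ put
\[
u_j^0=\theta_j(t)U(t)A_jw_j,\qquad F_j=\Box_0u_j^0=[\p_t^2,\theta_j]U(t)A_jw_j .
\]
Choose $\kappa\in C_c^\infty(\cO)$ equal to $1$ near both sets $\gamma_j(\supp\theta_j')$. By Egorov's theorem $(1-\kappa)F_j=O(h^\infty)$. Let $u_j$ solve $\Box_{q_j}u_j=\kappa F_j$, with $u_1$ vanishing in the past and $u_2$ in the future. Then $r_j=u_j-u_j^0$ satisfies
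\[
\Box_{q_j}r_j=-q_ju_j^0+O(h^\infty).
\]

Each $(h\p_t)^ku_j^0$ is $O(1)$ in $L^2(N)$ and $O(h^{-n/2})$ in $L^\infty(N)$. An integration by parts shows that the time integral of $u_j^0$ over any interval is $O(h)$ in $L^2(N)$. Apply the energy estimate to $\p_t^{k-1}r_j$, understood as a primitive when $k=0$. On bounded time intervals this gives
\begin{equation}\label{eq:rem}
\|(h\p_t)^kr_j(t)\|\le C_kh,\qquad k\ge0 .
\end{equation}
Define $\cV_1(t)w_1=ih\p_tu_1(t)$ and $\cV_2(t)w_2=u_2(t)$. Their leading parts are
\[
\cV_1^0(t)=\theta_1(t)U(t)A_1',\qquad\cV_2^0(t)=\theta_2(t)U(t)A_2,\qquad\text{where }A_1'=h\sqrt L\,A_1 .
\]
From \eqref{eq:rem}, the equation for $r_j$, and Lemma~\ref{lem:point} applied to $r_j/h$ and $\p_tr_j$, we obtain
\begin{equation}\label{eq:brackets}
[\cV_j^0(t)]\le C,\qquad[\cV_j(t)-\cV_j^0(t)]\le Ch .
\end{equation}

\emph{Step 2: using the data.}
After a cutoff in time, $u_j$ satisfies the hypothesis of Lemma~\ref{lem:trace} up to a constant factor. Hence $\|\p_\nu u_j\|_{L^2(J\times\p M)}\le C/h$. Apply Proposition~\ref{prop:id}, translated to $J$, to $u_1$ and $\overline{u_2}$. It shows that
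\[
Y=\int_J\cV_2(t)^*\,p\,\cV_1(t)\,dt
\]
has operator norm at most $C\delta/h$. Since $Y$ factors through $A_1$, it has rank $O(h^{-n})$, and so $\|Y\|_\HS\le Ch^{-1-n/2}\delta$. By Lemma~\ref{lem:hs} and \eqref{eq:brackets}, replacing each $\cV_j$ by $\cV_j^0$ changes $Y$ by at most $Ch^{1-n/2}\|p\|_h$ in Hilbert--Schmidt norm. Therefore
\begin{equation}\label{eq:Z}
h^{(n-1)/2}\|Z(\theta_1\theta_2,A_1',A_2)\|_\HS\le C\cE(h).
\end{equation}

\emph{Step 3: separating the collisions.}
Let $s_0=0,s_1,\dots,s_l$ be the collision times. Write
\[
\theta_1\theta_2=\vartheta_*+\sum_{k=0}^l\vartheta_k ,
\]
where $\vartheta_k$ is supported close to $s_k$ and equals $1$ near $s_k$. These functions are fixed before the wavefront sets of the $\tilde A_j$ are made small. On $\supp\vartheta_*$ the two geodesics stay apart, so by Egorov's theorem $\vartheta_*$ contributes $O(h^\infty)\|p\|_h$ to \eqref{eq:Z}.

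Let $Z_k=Z(\vartheta_k,A_1',A_2)$. The operator $U(s_k)Z_kU(-s_k)$ has the form treated in Lemma~\ref{lem:local}, with $\zeta_j=\dot\gamma_j(s_k)$. Thus
\[
h^{n-1}\|Z_k\|_\HS^2=(E_kp,p)+O(h^\infty)\|p\|_h^2 ,
\]
where $E_k$ is microlocalized as close to $-\iota(s_k)$ as we wish. For $k\ge1$ this point is good. We can then arrange that the wavefront set of $E_k$ lies in the elliptic set of some $\Psi_k$ with $\|\Psi_kp\|\le C\cE(h)$. A microlocal parametrix for $\Psi_k$ gives $h^{n-1}\|Z_k\|_\HS^2\le C\cE(h)^2$.

By \eqref{eq:Z} and the triangle inequality, the same bound holds for $k=0$. The operator $E_0$ has nonnegative principal symbol and is elliptic at $-\iota(0)$. Choose $\Psi\in\Psi^c$ elliptic at this point and microlocalized close to it. For large $C$, the principal symbol of $CE_0-\Psi^*\Psi$ is nonnegative. Multiply this operator by $1+h^2L$ on both sides and apply the sharp G\aa rding inequality to $(1+h^2L)^{-1}p$. This gives
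\[
\|\Psi p\|^2\le C\re(E_0p,p)+Ch\|p\|_h^2\le C\cE(h)^2 .
\]
So $-\iota(0)$ is good, and hence so is $\iota(0)$.
\end{proof}

\subsection{The Lipschitz estimate}

\begin{thm}\label{thm:main}
Assume {\rm(A)} and {\rm(B)}, and let $Q>0$. There is $C>0$ such that
\[
\|p\|_\cB\le C\|\cD_{q_1,q_2}(p)\|_*
\]
for all real $q_1,q_2,p\in L^\infty(M)$ with $\|q_j\|_{L^\infty}\le Q$. In particular, both estimates in \eqref{eq:main} hold for every $s>3/2$.
\end{thm}

\begin{proof}
Proposition~\ref{prop:high} and \eqref{eq:norms} with $\sigma=2$ give
\begin{equation}\label{eq:fred}
\|p\|_\cB\le C\delta+C\|p\|_{H^{-2}} .
\end{equation}
It remains to prove $\|p\|_{H^{-2}}\le C\delta$. If this fails, there are $q_1^k,q_2^k,p_k$ with $\|p_k\|_{H^{-2}}=1$ and $\delta_k\to0$. By \eqref{eq:fred} we may pass to a subsequence along which $p_k\to p$ in $H^{-2}$ and $q_j^k\to q_j$ weakly-$*$ in $L^\infty$. The limit $p$ is a nonzero real distribution supported in $M$.

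Letting $k\to\infty$ in Proposition~\ref{prop:high} gives $\|\psi(h\sqrt L)p\|\le Ch^{1/2}\|p\|_h$. If $p\in H^{-\sigma}$ with $0\le\sigma\le2$, then by \eqref{eq:norms} the right side is $O(h^{1/2-\sigma})$, so $p\in H^{-\sigma+1/4}$. After eight steps, $p\in L^2$.

Fix $F,G\in C_c^\infty((0,2T)\times\cO)$, and let $u_k=u_{q_1^k}^F$ and $v_k=u_{q_2^k}^G(2T-\cdot)$. By the energy estimate and Lemma~\ref{lem:point} with $h=1$, these functions are uniformly bounded on $[0,2T]\times N$ together with their gradients, their images under $L$, and their time derivatives. So the products $u_kv_k$ are bounded in $L^\infty(0,2T;H^2)$. Along a further subsequence $u_k$ and $v_k$ converge uniformly. Since $q_j^k\to q_j$ weakly-$*$, the limits are $u=u_{q_1}^F$ and $v=u_{q_2}^G(2T-\cdot)$.

Proposition~\ref{prop:id}, applied to $\int_0^tu_k$ and $v_k$, gives $|\iint p_ku_kv_k|\le C\delta_k$. On the other hand,
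\[
\iint p_ku_kv_k=\iint(p_k-p)u_kv_k+\iint pu_kv_k\longrightarrow\iint puv .
\]
Thus \eqref{eq:orth} holds, and Theorem~\ref{thm:inj} gives $p=0$, a contradiction. The estimates \eqref{eq:main} now follow from \eqref{eq:two}.
\end{proof}

\begin{coro}\label{cor:holder}
Under the same hypotheses, for $0<s<3/2$,
\[
\|p\|_{H^{-s}}\le C\|p\|^{1-2s/3}\,\|\cD_{q_1,q_2}(p)\|_*^{2s/3}.
\]
\end{coro}

\begin{proof}
The part of $p$ at frequency $2^j$ has $L^2$ norm at most $C\min(\|p\|,2^{3j/2}\delta)$. Multiply by $2^{-sj}$ and sum the two resulting geometric series.
\end{proof}

\begin{remark}\label{rem:compare}
The data norm in \cite{OYY} dominates $\|\dot\Lambda\|_{H^2\to H^3}$ on $(0,T)\times\p\Omega$, and geodesics there are shorter than $T$. This is (A) with $T/2$ in place of $T$. So to compare the results it is enough to check that
\[
\|\dot\Lambda\|_*\le C\|\dot\Lambda\|_{H^2(\Sigma)\to H^3(\Sigma)} .
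\]
Let $\mathcal H^\sigma$ consist of the restrictions to $t<2T$ of elements of $H^\sigma(\R\times\p M)$ supported in $t\ge0$. These spaces form a complex interpolation scale with $\mathcal H^0=L^2(\Sigma)$. The form $\int_\Sigma f(t)f'(2T-t)$ puts $\mathcal H^\sigma$ and $\mathcal H^{-\sigma}$ in duality, and $\p_t\dot\Lambda$ is symmetric for this form by Green's formula. A bound for $\p_t\dot\Lambda$ on $\mathcal H^2$ therefore gives one on $\mathcal H^{-2}$, and then on $L^2(\Sigma)$.

Consequently the exponent $2s/(11(n+2s))$ of \cite{OYY} improves to $1$ for $s>3/2$, to any number below $1$ for $s=3/2$, and to $2s/3$ for $0<s<3/2$.
\end{remark}

\section{Examples and Optimality}\label{sec:ex}

\subsection{Geometries without hidden sets}

The following condition clearly implies (B).
\begin{itemize}
\item[(B$'$)] For each $(x,\xi)\in TM\setminus0$ there is a pair starting at $x$, with $\dot\gamma_1(0)-\dot\gamma_2(0)$ parallel to $\xi$, whose only collision time is $0$.
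\end{itemize}

\begin{thm}\label{thm:geom}
Assume {\rm(A)}. Then {\rm(B)}, and hence \eqref{eq:main}, holds in each of the following cases.
\begin{enumerate}
\item[\rm(i)] No geodesic segment in $M$ intersects itself. This includes constant speeds and simple metrics.
\item[\rm(ii)] $M$ carries a strictly convex function.
\item[\rm(iii)] $n=2$ and $\p M$ is strictly convex.
\item[\rm(iv)] For each $(x,\xi)\in TM\setminus0$ there is a geodesic $\gamma$ with $\gamma(0)=x$ and $\dot\gamma(0)\perp\xi$ that has no point conjugate to $x$ on $I(\gamma)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Gamma$ be a nonempty hidden set and let $(x,\xi)\in\Gamma$ with $|\xi|=1$. In case (ii), choose this point so that the convex function $\varphi$ is maximal at $x$ among the base points of $\Gamma$. Let $\gamma$ be the geodesic with initial data $(x,\xi)$. The pair $\gamma(t),\gamma(-t)$ has $\iota(0)=(x,2\xi)\in\Gamma$. So for some $s>0$ we have $[-s,s]\subset I(\gamma)$, and $\gamma(s)=\gamma(-s)$ is a base point of $\Gamma$. This is impossible in case (i). In case (ii), strict convexity gives $\varphi(\gamma(s))>\varphi(x)$, again a contradiction.

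A compact non-trapping surface with strictly convex boundary is contractible and carries a smooth strictly convex function. The existence of this function is a theorem of Betel\'u, Gulliver and Littman \cite{BGL}; see \cite[Section 2, especially Lemma 2.2]{PSUZ} for both facts. Thus (iii) follows from (ii).

In case (iv), let $|\xi|=1$ and consider the pairs with initial velocities $\cos\epsilon\,\dot\gamma(0)\pm\sin\epsilon\,\xi$. Suppose they have collision times $s_\epsilon\ne0$ for arbitrarily small $\epsilon$. Then $|s_\epsilon|$ is at least the injectivity radius of $N$, and a subsequence converges to some nonzero $s\in I(\gamma)$. The map $\exp_x$ is not injective near $s\dot\gamma(0)$, so $\gamma(s)$ is conjugate to $x$. This contradiction proves (B$'$).
\end{proof}

\begin{thm}\label{thm:generic}
The set $\mathcal M$ of $\sigma\in C^\infty(M)$ such that $e^{2\sigma}g$ satisfies {\rm(A)} is open. The elements of $\mathcal M$ for which {\rm(B$'$)} holds form an open dense subset of $\mathcal M$.
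\end{thm}

\begin{proof}
Both conditions depend only on the metric in $M$, and restriction from $N$ to $M$ is a continuous open surjection. So we may work with $\sigma\in C^\infty(N)$.

A limit of geodesic segments in $M$ lies in $M$, so $\mathcal M$ is open. Nonzero collision times are bounded away from $0$, locally uniformly in $\sigma$. Hence a pair without such times remains so when $\sigma$ and the initial data are perturbed. By compactness of the sphere bundle, (B$'$) is an open condition in $\mathcal M$.

For density, fix a countable family of smooth vector fields on $N$ whose values are dense in every tangent space. Let $X$ be one of them, and let $(x,\xi)$ be a $g$-unit vector with $\langle X(x),\xi\rangle\ne0$. The direction of $X(x)$ and its reflection in $\xi^\perp$ determine two geodesics of $e^{2\sigma}g$ starting at $x$. For four fields from the family, consider the $4n$ equations
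\begin{equation}\label{eq:four}
\gamma_1^k(s_k)=\gamma_2^k(s_k),\qquad k=1,\dots,4,
\end{equation}
in the unknowns $\sigma$ and $(x,\xi,s_1,\dots,s_4)$. The latter range over a manifold of dimension $2n+3<4n$. Call a solution \emph{regular} if the derivative of \eqref{eq:four} in $\sigma$ is surjective.

Near a regular solution, this derivative is invertible on a fixed subspace $V\subset C^\infty(N)$ of dimension $4n$. When $\sigma$ is restricted to a translate of $V$, the nearby solutions form a manifold of dimension $2n+3$, whose projection to the translate has measure zero. So each regular solution has a closed neighborhood in the solution set whose projection to $C^\infty(N)$ is closed and has empty interior. Countably many such neighborhoods cover the regular solutions. Hence the $\sigma$ that occur in regular solutions form a meagre set. By Baire's theorem, it suffices to produce a regular solution whenever $\sigma\in\mathcal M$ violates (B$'$).

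Suppose that (B$'$) fails at $(x,\xi)$. By (A), a maximal geodesic in $M$ has finitely many self-intersections, and two maximal geodesics with different images meet finitely often. We can therefore choose four fields such that no maximal geodesic is shared by two of the four pairs, since each choice excludes only finitely many directions.

Each pair has a collision time $s_k\ne0$. If the segment of $\gamma_2^k$ between the times $0$ and $s_k$ is the reversal of that of $\gamma_1^k$, replace $s_k$ by $s_k/2$. This is again a collision time, and the new segments are not reversals of each other, since otherwise $\gamma_1^k$ would be a closed geodesic in $M$. If the two segments of a pair lie on the same maximal geodesic, they now occupy different parameter intervals of equal length. It follows that, for each $k$, some interior point of the segment of $\gamma_1^k$ is visited exactly once by the eight segments together.

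A variation $\varphi$ of $\sigma$ supported near this point moves only the endpoint $\gamma_1^k(s_k)$. Write $\gamma=\gamma_1^k$. The tangential part of the variation field is $-(\int_0^t\varphi\circ\gamma)\,\dot\gamma$. Its normal part $\mathbf J$ solves
\[
D_t^2\mathbf J+R(\mathbf J,\dot\gamma)\dot\gamma=\nabla^\perp\varphi
\]
with zero initial data, where all quantities refer to $e^{2\sigma}g$. Along a short arc, $\varphi$ and $\nabla^\perp\varphi$ can be prescribed independently. Cutting off a normal Jacobi field on this arc shows that $\mathbf J(s_k)$ can take any normal value. So the endpoint can be moved in every direction, and the solution is regular.
\end{proof}

\subsection{Optimality}

Let $M$ be the Euclidean unit ball, with $L=-\Delta$. Here (A) says that $T>1$. If $T<1$, potentials supported in $|x|<1-T$ do not affect the ND map, so the time threshold is sharp. The Sobolev threshold is sharp as well.

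\begin{thm}\label{thm:sharp}
Let $M$ be the Euclidean unit ball, $q_0=0$ and $T>0$. There are real $p_\epsilon\in C^\infty(M)$, supported in the interior, such that $\|\dot\Lambda_{p_\epsilon}\|_*$ is bounded and $\|p_\epsilon\|_{H^{-3/2}}\to\infty$ as $\epsilon\to0$. Neither estimate in \eqref{eq:main} holds for $s\le3/2$.
\end{thm}

\begin{proof}
Let $\operatorname{Im}\lambda=1$ and $u=\cP_0(\lambda)f$ with $\|f\|_{L^2(\p M)}\le1$. Denote the ball $\{|x|<r\}$ by $B_r$. We first show that
\begin{equation}\label{eq:interior}
\|u\|_{L^2(B_{1/2})}\le C/|\lambda| .
\end{equation}
By \eqref{eq:poisson} we may assume that $|\lambda|$ is large. Split $f$ into spherical harmonics with eigenvalues at most $\frac34|\lambda|^2$ and above $\frac34|\lambda|^2$, and treat the two parts separately.

For the first part, multiplying the equation by $x\cdot\nabla\bar u$ gives the Rellich estimate
\[
\int_{\p M}\big(|\p_\nu u|^2+\re(\lambda^2)|u|^2-|\nabla_{\p M}u|^2\big)\,dS\le C\mathsf e(u).
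\]
Hence $|\lambda|^2\|u\|_{L^2(\p M)}^2\le C\mathsf e(u)$, and \eqref{eq:energy} gives $\mathsf e(u)\le C$. For the second part, let $\varphi\in C_c^\infty(B_{3/4})$ be radial and equal to $1$ on $B_{1/2}$. Bounding the gradient from below by its angular part, we get
\[
\tfrac43|\lambda|^2\|\varphi u\|^2\le\|\nabla(\varphi u)\|^2=\re(\lambda^2)\|\varphi u\|^2+\|u\nabla\varphi\|^2 .
\]
With \eqref{eq:poisson}, this completes the proof of \eqref{eq:interior}.

Multiply $u$ by a cutoff supported in $B_{1/2}$ and equal to $1$ on $B_{1/4}$, and call the result $\tilde u$. By \eqref{eq:interior} and Caccioppoli's inequality, $F=(\Delta+\lambda^2)\tilde u$ is bounded in $L^2(\R^n)$. Take Fourier transforms in $x'=(x_1,\dots,x_{n-1})$, and put $\mu(\xi')=(|\xi'|^2-\lambda^2)^{1/2}$ with $\re\mu>0$. We have $\re\mu\ge1$ and $\re\mu\,|\operatorname{Im}\mu|=|\re\lambda|$, so $|\mu|\re\mu\ge|\lambda|/2$. The function $\hat{\tilde u}$ is the convolution in $x_n$ of $\hat F$ with $-(2\mu)^{-1}e^{-\mu|x_n|}$. By the Cauchy--Schwarz inequality,
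\begin{equation}\label{eq:weighted}
\int\big(|\mu|\,|\hat{\tilde u}(\xi',x_n)|^2+|\mu|^{-1}|\p_n\hat{\tilde u}(\xi',x_n)|^2\big)\,d\xi'\le C/|\lambda|\qquad\text{for all }x_n .
\end{equation}
Since $|\eta'|\le|\lambda|+|\mu(\eta')|\le C|\mu(\eta')|^2$, we also have
\[
|\mu(\xi')|\le C(1+|\xi'-\eta'|)\,|\mu(\eta')| .
\]
Multiplication by a fixed function in $C_c^\infty(\R^{n-1})$ is therefore bounded, uniformly in $\lambda$, for the two weighted norms in \eqref{eq:weighted}. These norms are dual to each other. So if $\chi\in C_c^\infty(\{|x'|<1/8\})$ is real and nonzero, and $v=\cP_0(\lambda)f'$ with $\|f'\|_{L^2(\p M)}\le1$, then
\[
\Big|\int\chi(x')\,\p_n(uv)(x',x_n)\,dx'\Big|\le C/|\lambda|\qquad\text{for }|x_n|<1/8 .
\]

Let $\rho_\epsilon$ be a standard mollifier on $\R$, and put $p_\epsilon=\chi(x')\rho_\epsilon'(x_n)$. The last estimate and \eqref{eq:laplace} give $\|\dot\Lambda_{p_\epsilon}\|_*\le C$. By Fatou's lemma $\|p_\epsilon\|_{H^{-3/2}}\to\infty$, because
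\[
\int|\hat\chi(\xi')|^2\,\xi_n^2\,(1+|\xi|^2)^{-3/2}\,d\xi=\infty .
\]
This disproves the linearized estimate for $s\le3/2$.

Finally, fix a bounded $p$. For small $\alpha$, the resolvent identity and \eqref{eq:poisson} give $\|\cP_{\alpha p}(\lambda)-\cP_0(\lambda)\|\le C|\alpha||\lambda|^{-1/2}$. Arguing as in \eqref{eq:laplace}, we see that $\alpha^{-1}(\Lambda_{\alpha p}-\Lambda_0)\to\dot\Lambda_p$ in $\|\cdot\|_*$ as $\alpha\to0$. So the nonlinear estimate would imply the linearized one.
\end{proof}

\appendix
\section*{Appendix}

The first lemma provides the pointwise bounds for waves with a bounded potential.

\begin{lemma}\label{lem:point}
Let $K\subset O\subset N$ with $K$ compact and $O$ open, and let $\|q\|_{L^\infty}\le Q$. There are $k_0$ and $C$, depending on $q$ only through $Q$, with the following property for $0<h\le1$. Let $u$ be smooth in $t$ with $\Box_qu=f$ over $O$, and suppose that at some time
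\[
\|(h\p_t)^ku\|_{L^2(O)}+h^{2+n/2}\|(h\p_t)^kf\|_{L^\infty(O)}\le1,\qquad0\le k\le k_0 .
\]
Then $|u|+|h\nabla u|+|h^2Lu|\le Ch^{-n/2}$ on $K$ at that time.
\end{lemma}

\begin{proof}
The functions $z_k=h^{n/2}(h\p_t)^ku$ satisfy
\[
h^2Lz_k=-z_{k+2}-h^2qz_k+h^{2+n/2}(h\p_t)^kf .
\]
Dilate a ball of radius comparable to $h$, centered in $K$, to the unit ball. There the $z_k$ are bounded in $L^2$, and $h^2L$ becomes uniformly elliptic with uniformly smooth coefficients. If the $z_k$ are bounded in $L^\rho$ for $k\le k_1$, interior elliptic estimates bound them in $W^{2,\rho}$ on a smaller ball for $k\le k_1-2$. By Sobolev embedding, finitely many such steps bound $z_0$ and $z_2$ in $C^1$. The equation then bounds $h^2Lz_0$.
\end{proof}

The second lemma says that normal derivatives of waves lose no regularity on a hypersurface, even at glancing. It is a frequency-localized form of a trace theorem of Tataru \cite{T98}. We include a short proof.

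\begin{lemma}\label{lem:trace}
Let $u\in H^2(\R\times N)$ and $0<h\le1$. Suppose that $\sum_{k\le2}\|h^k\nabla_{t,x}^ku\|_{L^2}+h\|\Box_0u\|_{L^2}\le1$. Then $\|h\p_\nu u\|_{L^2(\R\times\p M)}\le C$.
\end{lemma}

\begin{proof}
We may assume that $u$ is smooth and supported in a two-sided collar of $\p M$, with normal coordinate $r$. View $u$ as a function of $r$ with values in $L^2(\R\times\p M)$, whose norm and inner product we use in this proof. Then
\[
h^2u''+R(r)u=hF,\qquad\int\|F\|^2\,dr\le C ,
\]
where $R(r)=-h^2\p_t^2-h^2L_r$ and $L_r$ is a smooth family of self-adjoint Laplacians on $\p M$. The function $H(r)=\|hu'\|^2+(Ru,u)$ satisfies $H'=(R'u,u)+2\re(F,hu')$, so $|H|\le C$. Moreover,
\[
\tfrac{h^2}2\big(\|u\|^2\big)''=2\|hu'\|^2-H+h\re(F,u).
\]
Let $\epsilon=h^{2/3}$, and integrate this identity against a nonnegative cutoff at scale $\epsilon$. We get
\[
\int_{-\epsilon}^\epsilon\|hu'\|^2\,dr\le C(\epsilon+h+h^2\epsilon^{-2})\le C\epsilon .
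\]
Also, $h^2u''+R(0)u$ has $L^2$ norm at most $C(h+\epsilon)\le C\epsilon$ on $(-\epsilon,\epsilon)$. We claim that for scalar functions $y$ and all $\mu\in\R$,
\begin{equation}\label{eq:ode}
|y'(0)|^2\le C\int_{-\epsilon}^\epsilon\big(\epsilon^{-1}|y'|^2+\epsilon|y''+\mu y|^2\big)\,dr .
\end{equation}
Given this, the spectral theorem for $R(0)$ yields $\|hu'(0)\|^2\le C(1+\epsilon^3h^{-2})\le C$.

To prove \eqref{eq:ode}, scale to $\epsilon=1$ and replace $y$ by its odd part, so that $y(0)=0$. Put $f=y''+\mu y$. If $\mu\ge0$, use
\[
y'(r)=y'(0)\cos(\sqrt\mu\,r)+\int_0^r\cos(\sqrt\mu\,(r-s))f(s)\,ds
\]
together with $\inf_{\mu\ge0}\int_0^1\cos^2(\sqrt\mu\,r)\,dr>0$. If $\mu<0$, the identity $(|y'|^2+\mu|y|^2)'=2\re(f\bar y')$ gives $|y'(0)|^2\le|y'(r)|^2+2\|f\|_{L^2}\|y'\|_{L^2}$. Integrating this in $r$ finishes the proof.
\end{proof}

The last lemma was used in Step 3 of the proof of Theorem~\ref{thm:inj}.

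\begin{lemma}\label{lem:dist}
Assume {\rm(A)} and let $d_T=\min(d,T)$. Then
\[
d(x,x')\le C\sup_{z\in\cO}|d_T(x,z)-d_T(x',z)|,\qquad x,x'\in N .
\]
\end{lemma}

\begin{proof}
Fix $x$. Since $d(x,\cO)<T$ and the cut locus of $x$ has measure zero, there is $z\in\cO$ outside this cut locus with $0<d(x,z)<T$. The function $d$ is smooth near $(x,z)$. The value and gradient of $d(x,\cdot)$ at $z$ determine the minimizing geodesic from $z$ to $x$, and hence determine $x$. So the supremum in the statement is positive for $x'\ne x$.

As $z'$ varies near $z$, the gradients $\nabla_xd(x,z')$ fill an open subset of the unit sphere. Thus $n$ of the functions $d(\cdot,z')$ form coordinates near $x$, which proves the estimate near the diagonal. Away from the diagonal it follows from positivity and compactness.
\end{proof}

\end{document}
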